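\documentclass[3p,square]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\T}{[0,T]}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\essinf}{\mathop{\operatorname{ess\,inf}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\journal{arXiv}
\begin{document}
\begin{frontmatter}

\title{A short proof of uniqueness for scalar BSDEs\\ with Peano-type generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Hu and Tang proved that a backward stochastic differential equation (BSDE) with a
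Peano-type generator has only one positive solution when its terminal value is positive and
satisfies a negative moment condition. They also identified this solution with the value
process of a control problem in which the infimum is attained. We give a short proof of the
whole theorem. The solution is divided by a solution of an ordinary differential equation, and
Doob's inequality for the ratio bounds the upper tail of the integrated optimal control by the
lower tail of the terminal value. Neither a change of measure nor a transformation of the
equation by the primitive of the reciprocal generator is needed, and the moment condition is
weakened. The submartingale lemma behind the proof also gives their result on power
generators in a few lines.
\end{abstract}

\begin{keyword}
Backward stochastic differential equation \sep Uniqueness \sep Peano-type generator \sep
Deterministic barrier \sep Maximal inequality.
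\MSC[2010] 60H10
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:1}

Write $\R_+:=[0,+\infty)$ and $\R_{++}:=(0,+\infty)$, and fix a horizon $T>0$. Throughout, $B$
is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\p)$, and
$(\F_t)_{t\in\T}$ is its augmented filtration, with $\F_T=\F$. We study the scalar backward
stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\quad t\in\T.
\end{equation}
By a solution we mean a progressively measurable pair $(Y,Z)$ satisfying \eqref{eq:bsde}, with
$Y$ continuous and $\int_0^T(|g(t,Y_t,Z_t)|+|Z_t|^2)\dd t<+\infty$ almost surely.

For Lipschitz generators, well-posedness is due to Pardoux and Peng \cite{PP}. Existence
persists for continuous generators of linear growth \cite{LSM,Fan,FHT23}. Uniqueness needs
more, for instance an Osgood-type or a monotonicity condition in $y$ \cite{Mao,BDHPS}. Neither
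holds for the model equation of Peano type,
\begin{equation}\label{eq:model}
Y_t=\xi+\int_t^T\sqrt{Y_s}\dd s-\int_t^T Z_s\dd B_s,\quad t\in\T,
\end{equation}
which for $\xi=0$ is solved by both $Y_t=0$ and $Y_t=(T-t)^2/4$. A similar ambiguity arises for
Epstein--Zin utility on an infinite horizon, where Herdegen, Hobson and Jerome \cite{HHJ}
resolve it by selecting ``proper'' solutions.

Fan, Hu and Tang \cite[Theorem 3.2]{FHT} showed that uniqueness is restored when $\xi>0$
satisfies a negative moment condition. Their generator is the sum of a concave Peano-type term
$f$, a monotone term and a Lipschitz term. They represent $Y$ as the value of a control problem
with optimal control $q^*_t=f'(t,Y_t)$. The difficult point is that $q^*$ is admissible, that
is, that $\exp(\int_0^Tq^*_t\dd t)$ has a prescribed moment. To obtain it they change the
measure, transform $Y$ by $\Phi=\int_0^\cdot\dd y/\psi(y)$ for a concave minorant $\psi$ of $f$,
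and deduce a random lower bound for $Y$. This bound is then estimated through a growth lemma
for $\Phi^{-1}$, the convexity of the negative powers of $\psi\circ\Phi^{-1}$, and the
inequalities of Jensen, Doob and H\"older. Their verification argument takes a second change of
measure. We know of no other proof of the theorem.

The purpose of this paper is to prove the same theorem more simply. Instead of one random lower
bound that always holds, we use deterministic lower bounds that are allowed to fail with small
probability. Let us explain this on \eqref{eq:model}, where $q^*_t=1/(2\sqrt{Y_t})$. For $a>0$,
the function $u_t:=(\sqrt a+(T-t)/2)^2$ solves \eqref{eq:model} with terminal value $a$. The
drift of $Y/u$ equals
\[
\frac{Y_t}{u_t}\left(\frac1{\sqrt{u_t}}-\frac1{\sqrt{Y_t}}\right),
\]
which is negative when $Y_t<u_t$. Hence $[(1-Y/u)^+]^2$ is a bounded submartingale, and its
terminal value is at most ${\bf 1}_{\{\xi<a\}}$. For $\theta\in(0,1)$, Doob's inequality shows
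that $Y>\theta u$ on the whole of $\T$, outside an event of probability at most
$\p(\xi<a)/(1-\theta)^2$. Integrating $1/(2\sqrt{\theta u_t})$, we get
\[
\p\left(\exp\Big(\sqrt\theta\int_0^Tq^*_t\dd t\Big)>1+\frac{T}{2\sqrt a}\right)
\le\frac{\p(\xi<a)}{(1-\theta)^2},\quad a>0.
\]
So negative moments of $\xi$ give exponential moments of $\int_0^Tq_t^*\dd t$. The general case
is hardly longer, because the Lipschitz term in $y$ can be put into the equation for $u$, and
the Lipschitz term in $z$ is absorbed by the square.

Several ingredients are borrowed. The control problem, the choice of $q^*$, and the observation
that $\psi'$ integrates to a logarithm along the deterministic flow come from \cite{FHT}.
Lemma~\ref{lem:sub} below is a variant of the usual $L^p$ computation for BSDEs, see
\cite{BDHPS} and the test functions of \cite{FHT23}. Bounds by ordinary differential equations
(ODEs) are familiar for bounded terminal values \cite{Kob}. Comparing positive solutions of a
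concave problem through their ratio is a classical device \cite{Kra}, used for Epstein--Zin
utility in \cite{Tai}, for example. What we add is the tail estimate of Lemma~\ref{lem:bar} and
its use to prove admissibility.

Section~\ref{sec:2} contains the notation and the two lemmas. The main theorem is stated and
proved in Section~\ref{sec:3}. Section~\ref{sec:4}, which is not needed for that proof, derives
the second result of \cite{FHT} from the same lemmas.

\section{Preliminaries}
\label{sec:2}

\subsection{Notations and spaces}

Let $m>1$. We write $L^m$ for the $\F_T$-measurable random variables with a finite $m$-th
moment. The spaces $\scal^m$, $\lcal^m$ and $\mcal^m$ consist of the progressively measurable
processes $X$ for which, respectively,
\[
\sup_{t\in\T}|X_t|,\qquad \int_0^T|X_t|\dd t,\qquad \Big(\int_0^T|X_t|^2\dd t\Big)^{1/2}
\]
belongs to $L^m$. Processes in $\scal^m$ are required to be continuous, and those in $\mcal^m$
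take values in $\R^{1\times d}$. A set in parentheses, as in $\scal^m(\R_{++})$, specifies the
range. Inequalities involving drifts or generators hold ${\rm d}\p\times{\rm d}t$-a.e. The
notation ${\rm d}X_t=-h_t\dd t+V_t\dd B_t$ includes the requirements that $h$ and $V$ are
progressively measurable and that $\int_0^T(|h_t|+|V_t|^2)\dd t<+\infty$ a.s.

We quote just one result on BSDEs. It is the standard existence theorem, which is also the
source of existence in \cite{FHT}; see \cite[Theorem 5.1]{Fan} or
\cite[Theorem 2.3 (iv)]{FHT23}.
\begin{itemize}
\item[(E)] \emph{Let $m>1$ and $\xi\in L^m$. Let $g$ be progressively measurable, continuous in
$(y,z)\in\R\times\R^{1\times d}$, and such that $|g(t,y,z)|\le w_t+C(|y|+|z|)$ for some
$w\in\lcal^m(\R_+)$ and some constant $C$. Then \eqref{eq:bsde} has at least one solution in
$\scal^m\times\mcal^m$.}
\end{itemize}

A concave function $\psi:\R_+\to\R_+$ is nondecreasing, is locally Lipschitz on $\R_{++}$, and
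satisfies
\begin{equation}\label{eq:conc}
\psi(\theta y)\ge\theta\psi(y),\qquad \psi(y)\le\psi(1)(1+y),\qquad y\psi'(y)\le\psi(y)
\end{equation}
for $\theta\in[0,1]$ and $y>0$, the last inequality holding wherever $\psi'(y)$ exists.

\subsection{Two lemmas}

The first lemma will replace all comparison theorems and changes of measure. The main result
uses it only with $\delta=0$.

\begin{lem}\label{lem:sub}
Let $\mu,\gamma,\delta\ge0$ and $m>1+\delta$. Suppose that ${\rm d}X_t=-h_t\dd t+V_t\dd B_t$,
that $X^+\in\scal^m$, and that
\[
h_t\le\mu X_t+\gamma|V_t|+\frac{\delta|V_t|^2}{2X_t}\quad\text{on }\{X_t>0\}.
\]
Put $\varepsilon:=m-1-\delta$ and $\kappa:=m\mu+m\gamma^2/(2\varepsilon)$. Then
$\e^{\kappa t}(X_t^+)^m$ is a submartingale. In particular, $X_T\le0$ implies $X\le0$ on $\T$.
\end{lem}

\begin{proof}
The function $x\mapsto(x^+)^m$ is convex and its derivative is locally absolutely continuous,
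so It\^o's formula applies to it \cite[Chapter VI, \S1]{RY}. The drift of
$\e^{\kappa t}(X_t^+)^m$ vanishes on $\{X_t\le0\}$. On $\{X_t>0\}$ it is
$\e^{\kappa t}X_t^{m-2}$ times
\[
\kappa X_t^2-mX_th_t+\frac{m(m-1)}2|V_t|^2
\ \ge\ \frac m{2\varepsilon}\big(\gamma X_t-\varepsilon|V_t|\big)^2\ \ge\ 0.
\]
The process is thus a nonnegative local submartingale. Its supremum is integrable, so it is a
submartingale.
\end{proof}

Now let $\psi:\R_+\to\R_+$ be concave and let $\tilde\beta\ge0$. For $a\in(0,1]$, let $u^a$
solve the backward ODE
\begin{equation}\label{eq:ode}
-\dot u_t=\psi(u_t)-\tilde\beta u_t,\qquad u_T=a.
\end{equation}
The right-hand side is locally Lipschitz on $\R_{++}$, and lies between $-\tilde\beta u_t$ and
$\psi(1)(1+u_t)$. By Gronwall's inequality, $u^a$ exists on all of $\T$ and
\begin{equation}\label{eq:M}
a\e^{-\tilde\beta T}\le u^a_t\le M:=2\e^{\psi(1)T}.
\end{equation}

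\begin{lem}\label{lem:bar}
Let $\gamma\ge0$. Suppose that $Y\ge0$ and ${\rm d}Y_t=-G_t\dd t+Z_t\dd B_t$, where
$G_t\ge\psi(Y_t)-\tilde\beta Y_t-\gamma|Z_t|$. Then, for all $a\in(0,1]$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:bar}
\p\big(Y_t\le\theta u^a_t\ \text{for some }t\in\T\big)
\le\frac{\e^{\gamma^2T}}{(1-\theta)^2}\,\p(Y_T<a).
\end{equation}
In particular, if $Y_T>0$ a.s., then a.s. $Y>0$ on $\T$.
\end{lem}

\begin{proof}
Write $u:=u^a$ and $X:=1-Y/u\le1$. Then ${\rm d}X_t=-h_t\dd t+V_t\dd B_t$ with $V=-Z/u$ and
\[
h_t=\frac1{u_t}\left(\frac{Y_t}{u_t}\psi(u_t)-\tilde\beta Y_t-G_t\right)
\le\frac1{u_t}\left(\frac{Y_t}{u_t}\psi(u_t)-\psi(Y_t)\right)+\gamma|V_t|.
\]
On $\{X_t>0\}$ we have $Y_t/u_t\in[0,1)$, so the last bracket is nonpositive by
\eqref{eq:conc}. By Lemma~\ref{lem:sub} with $m=2$ and $\mu=\delta=0$, the process
$\e^{\gamma^2t}(X_t^+)^2$ is a submartingale. Its terminal value is at most
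$\e^{\gamma^2T}{\bf 1}_{\{Y_T<a\}}$, and its supremum is at least $(1-\theta)^2$ on the event in
\eqref{eq:bar}. Doob's maximal inequality gives \eqref{eq:bar}. For the last assertion, let
$a\downarrow0$.
\end{proof}

\section{Main result}
\label{sec:3}

In this section $p>1$, $\lambda>0$ and $\beta,\bar\beta,\tilde\beta,\gamma\ge0$ are constants,
and $\alpha,\bar\alpha\in\lcal^p(\R_+)$.

\subsection{Statement of the main result}

The generator is defined for $(y,z)\in\R_+\times\R^{1\times d}$ by
\[
g(t,y,z):=f(t,y)+\bar f(t,y)+\tilde f(t,y,z).
\]
Its three terms are progressively measurable, and the following conditions hold
${\rm d}\p\times{\rm d}t$-a.e.
\begin{itemize}
\item[(A1)] $f(t,\cdot)$ is continuous and concave on $\R_+$ and differentiable on $\R_{++}$,
with
\[
\alpha_t+\varphi(y)\le f(t,y)\le\bar\alpha_t+\beta y\quad(y\ge0),\qquad
0\le f'(t,y)\le\lambda\varphi'(y)\quad(y>0).
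\]
Here $\varphi:\R_+\to\R_+$ is a fixed concave function that vanishes at $0$ and is positive and
continuously differentiable on $\R_{++}$.
\item[(A2)] $\bar f(t,\cdot)$ is continuous, $0\le\bar f(t,y)\le\bar\alpha_t+\bar\beta y$, and
$\bar f(t,y_1)-\bar f(t,y_2)\le\bar\beta(y_1-y_2)$ for $y_1\ge y_2\ge0$.
\item[(A3)] $\tilde f(t,0,0)=0$ and
$|\tilde f(t,y_1,z_1)-\tilde f(t,y_2,z_2)|\le\tilde\beta|y_1-y_2|+\gamma|z_1-z_2|$.
\end{itemize}

Fix $\hat p>\bar p>p/(p-1)$, and define $\tilde p>1$ by $1/\tilde p=1/p+1/\bar p$. Put
\[
f^*(t,q):=\sup_{y\ge0}\{f(t,y)-qy\}\in[0,+\infty],\quad q\ge0.
\]
For a progressively measurable $\R_+$-valued process $q$, write
$\Gamma^q_t:=\exp(\int_0^tq_s\dd s)$. The admissible controls are the elements of
\[
\hcal:=\big\{q:\ \Gamma^q_T\in L^{\bar p}\ \text{ and }\ f^*(\cdot,q_\cdot)\in\lcal^p\big\}.
\]
With $q\in\hcal$ we associate the controlled BSDE
\begin{equation}\label{eq:ctrl}
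Y^q_t=\Gamma^q_T\,\xi+\int_t^Tg^q(s,Y^q_s,Z^q_s)\dd s-\int_t^TZ^q_s\dd B_s,\quad t\in\T,
\end{equation}
where
\[
g^q(t,y,z):=\Gamma^q_t\Big[f^*(t,q_t)+\bar f\big(t,y/\Gamma^q_t\big)
+\tilde f\big(t,y/\Gamma^q_t,z/\Gamma^q_t\big)\Big].
\]

\begin{thm}\label{thm:main}
Assume (A1)--(A3), and let $c\ge0$ be a constant with $\alpha_\cdot\ge c$. Let
$\xi\in L^p(\R_{++})$ satisfy
\begin{equation}\label{eq:mom}
\E\big[(c+\varphi(\xi))^{-\hat p\lambda}\big]<+\infty.
\end{equation}
Then BSDE \eqref{eq:bsde} has exactly one solution $(Y,Z)$ in $\scal^p(\R_{++})\times\mcal^p$.
For every $q\in\hcal$, BSDE \eqref{eq:ctrl} has exactly one solution $(Y^q,Z^q)$ in
$\scal^{\tilde p}(\R_{++})\times\mcal^{\tilde p}$. The process $q^*:=f'(\cdot,Y_\cdot)$ belongs
to $\hcal$, and
\begin{equation}\label{eq:rep}
Y_t=\essinf_{q\in\hcal}\frac{Y^q_t}{\Gamma^q_t}=\frac{Y^{q^*}_t}{\Gamma^{q^*}_t},\quad t\in\T.
\end{equation}
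\end{thm}

\begin{rmk}
Theorem~\ref{thm:main} contains \cite[Theorem 3.2]{FHT}, and its hypotheses are weaker in two
respects. First, the exponent $\hat p\lambda\e^{2\tilde\beta T}$ required there is lowered to
$\hat p\lambda$ in \eqref{eq:mom}. Second, the conditions $\varphi'(0+)=+\infty$ and
$\int_{0+}\dd y/\varphi(y)<+\infty$, which define the Peano type, are not imposed. The last
equality in \eqref{eq:rep} is the attainment property as proved in \cite{FHT}; the factor
$\Gamma^{q^*}$ appears in the proof there but is omitted from the statement.
\end{rmk}

\begin{ex}
The exponent in \eqref{eq:mom}, which may be arbitrarily close to $\bar p\lambda$, cannot in
general be taken below $\bar p\lambda$. Consider \eqref{eq:model}, so that
$\varphi(y)=\sqrt y$, $\lambda=1$ and $c=0$, and let $\xi\in L^p(\R_{++})$ be
$\F_{T/2}$-measurable. The positive solution, which is unique by Theorem~\ref{thm:power} below,
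equals $(\sqrt\xi+(T-t)/2)^2$ on $[T/2,T]$. Hence $\Gamma_T^{q^*}\ge1+T/(4\sqrt\xi)$, and
$q^*\in\hcal$ forces $\E[\varphi(\xi)^{-\bar p}]<+\infty$.
\end{ex}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\psi:=c+\varphi$. By (A1)--(A3),
\begin{equation}\label{eq:low}
g(t,y,z)\ge\psi(y)-\tilde\beta y-\gamma|z|,\quad y\ge0,
\end{equation}
so Lemma~\ref{lem:bar} applies to every nonnegative solution of \eqref{eq:bsde}. We extend $g$
and $g^q$ to $y\in\R$ by replacing $y$ with $y^+$.

\medskip
{\bf Step 1. Existence.} Since
$|g(t,y,z)|\le2\bar\alpha_t+(\beta+\bar\beta+\tilde\beta)|y|+\gamma|z|$, (E) provides a solution
$(Y,Z)\in\scal^p\times\mcal^p$. On $\{Y_t<0\}$ we have $-g(t,Y_t,Z_t)\le\gamma|Z_t|$ by
\eqref{eq:low}. Lemma~\ref{lem:sub} applied to $-Y$ gives $Y\ge0$, and then
Lemma~\ref{lem:bar} gives $Y>0$.

From now on, $(Y,Z)$ is an arbitrary solution in $\scal^p(\R_{++})\times\mcal^p$, and
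$q^*:=f'(\cdot,Y_\cdot)\ge0$.

\medskip
{\bf Step 2. The control $q^*$ is admissible.} A concave function lies below its tangents, so
\begin{equation}\label{eq:tan}
f^*(t,q^*_t)=f(t,Y_t)-q^*_tY_t.
\end{equation}
This is at most $\bar\alpha_t+\beta Y_t$, whence $f^*(\cdot,q^*_\cdot)\in\lcal^p$. Next, set
\[
\theta:=\bar p/\hat p\in(0,1),\qquad r:=\hat p\lambda,\qquad
\Lambda:=\exp\Big(\theta\int_0^T\psi'(Y_t)\dd t\Big).
\]
By (A1) we have $(\Gamma^{q^*}_T)^{\bar p}\le\Lambda^r$, so it suffices to show that
$\E[\Lambda^r]<+\infty$.

Let $a\in(0,1]$ and $u:=u^a$. By \eqref{eq:ode}, the monotonicity of $\psi$ and
\eqref{eq:conc},
\[
-\frac{\rm d}{{\rm d}t}\ln\psi(\theta u_t)
=\theta\psi'(\theta u_t)\frac{\psi(u_t)}{\psi(\theta u_t)}
-\tilde\beta\,\frac{\theta u_t\,\psi'(\theta u_t)}{\psi(\theta u_t)}
\ge\theta\psi'(\theta u_t)-\tilde\beta.
\]
On the event that $Y>\theta u$ throughout $\T$, we have $\psi'(Y_t)\le\psi'(\theta u_t)$.
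Integrating, and using \eqref{eq:conc} and \eqref{eq:M}, we find on this event that
\[
\Lambda\le\e^{\tilde\beta T}\frac{\psi(\theta u_0)}{\psi(\theta a)}\le\frac K{\psi(a)},
\qquad\text{where } K:=\frac{\e^{\tilde\beta T}\psi(M)}\theta .
\]
Therefore Lemma~\ref{lem:bar} yields, with $C:=\e^{\gamma^2T}(1-\theta)^{-2}$,
\begin{equation}\label{eq:tail1}
\p\big(\Lambda>K/\psi(a)\big)\le C\,\p(\xi<a),\quad a\in(0,1].
\end{equation}
It follows that
\begin{equation}\label{eq:tail2}
\p(\Lambda/K>x)\le C\,\p\big(1/\psi(\xi)\ge x\big),\quad x\ge1/\psi(1).
\end{equation}
Indeed, if $x=1/\psi(a)$ for some $a\in(0,1]$, use \eqref{eq:tail1} and the monotonicity of
$\psi$. Otherwise $x>1/\psi(a)$ for all $a\in(0,1]$ by continuity, and letting $a\downarrow0$ in
\eqref{eq:tail1} shows that the left side of \eqref{eq:tail2} is zero. Integrating
\eqref{eq:tail2} against $rx^{r-1}\dd x$, we obtain
\[
\E\big[(\Lambda/K)^r\big]\le\psi(1)^{-r}+C\,\E\big[\psi(\xi)^{-r}\big],
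\]
which is finite by \eqref{eq:mom}. Thus $q^*\in\hcal$.

\medskip
{\bf Step 3. Verification.} Let $q\in\hcal$, and write $\Gamma:=\Gamma^q$ and
$\mu:=\bar\beta+\tilde\beta$. By (A2) and (A3),
\begin{gather}
|g^q(t,y,z)|\le w_t+\mu|y|+\gamma|z|,\quad\text{where }
w_t:=\Gamma_t\big(f^*(t,q_t)+\bar\alpha_t\big),\notag\\
g^q(t,y_1,z_1)-g^q(t,y_2,z_2)\le\mu(y_1-y_2)+\gamma|z_1-z_2|\quad\text{if }y_1>y_2.
\label{eq:mono}
\end{gather}
Since $\Gamma\le\Gamma_T\in L^{\bar p}$, H\"older's inequality gives
$\Gamma_T\xi\in L^{\tilde p}$, $w\in\lcal^{\tilde p}$ and $\Gamma Y\in\scal^{\tilde p}$. By (E),
BSDE \eqref{eq:ctrl} has a solution $(Y^q,Z^q)\in\scal^{\tilde p}\times\mcal^{\tilde p}$. It is
unique: by \eqref{eq:mono}, Lemma~\ref{lem:sub} applies to the difference of the first
components of two solutions, and the first component of a solution determines the second.

By the product rule,
\[
{\rm d}(\Gamma_tY_t)=-\big[g^q(t,\Gamma_tY_t,\Gamma_tZ_t)-\Gamma_tD_t\big]\dd t
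+\Gamma_tZ_t\dd B_t,\qquad D_t:=f^*(t,q_t)+q_tY_t-f(t,Y_t),
\]
and $D\ge0$ by the definition of $f^*$. In view of \eqref{eq:mono}, the process
$X:=\Gamma Y-Y^q$ satisfies the hypotheses of Lemma~\ref{lem:sub} with $m=\tilde p$ and
$\delta=0$, and $X_T=0$. Hence $Y^q\ge\Gamma Y>0$. When $q=q^*$, \eqref{eq:tan} says that $D=0$,
so the lemma also applies to $-X$ and gives $Y^{q^*}=\Gamma^{q^*}Y$.

This proves the assertion on \eqref{eq:ctrl} and the representation \eqref{eq:rep}. The
essential infimum in \eqref{eq:rep} does not depend on the solution $(Y,Z)$ that we chose. So
$Y$ is unique, and therefore so is $Z$.
\end{proof}

\section{A special BSDE with a power generator}
\label{sec:4}

Let $p>1$, $\alpha\in(0,1)$ and $c>0$ now be constants. Let $k_1,k_4\in\lcal^p(\R_+)$, and let
$k_2,k_3$ be progressively measurable with values in $[-c,c]$. The generator
\begin{equation}\label{eq:pow}
g(t,y,z):=k_1(t)^{1-\alpha}y^\alpha+k_2(t)y+k_3(t)|z|+k_4(t)
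\end{equation}
covers the Peano case of the Kreps--Porteus utility. For $k_3\ge0$, the next statement is
\cite[Theorem 4.1]{FHT}. We keep the power substitution used there (see also \cite{BT}), but
Lemma~\ref{lem:sub} makes the $\theta$-difference method of \cite{BH} unnecessary.

\begin{thm}\label{thm:power}
For every $\xi\in L^p(\R_{++})$, BSDE \eqref{eq:bsde} with generator \eqref{eq:pow} has exactly
one solution in $\scal^p(\R_{++})\times\mcal^p$.
\end{thm}

\begin{proof}
We have $k_1^{1-\alpha}y^\alpha\le k_1+y$, and \eqref{eq:low} holds with $\psi=0$ and
$\tilde\beta=\gamma=c$. So existence follows as in Step 1 above.

Put $\delta:=\alpha/(1-\alpha)$. Given a positive solution $(Y,Z)$, let $U:=Y^{1-\alpha}$ and
$W:=(1-\alpha)Y^{-\alpha}Z$. It\^o's formula gives ${\rm d}U_t=-H_t\dd t+W_t\dd B_t$ with
\[
H=(1-\alpha)\big(k_1^{1-\alpha}+k_2U+k_4U^{-\delta}\big)+k_3|W|+\frac{\delta|W|^2}{2U}.
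\]
Let $(\bar U,\bar W,\bar H)$ correspond to a second solution, and set $X:=U-\bar U$ and
$V:=W-\bar W$. On $\{X>0\}$ we have $U^{-\delta}\le\bar U^{-\delta}$ and, by the Cauchy--Schwarz
inequality, $|W|^2/U\le|\bar W|^2/\bar U+|V|^2/X$. Hence
\[
H-\bar H\le cX+c|V|+\frac{\delta|V|^2}{2X}\quad\text{on }\{X>0\}.
\]
Take $m:=p/(1-\alpha)=p(1+\delta)>1+\delta$. Then $(X^+)^m\le Y^p$ and $X_T=0$, so
Lemma~\ref{lem:sub} gives $U\le\bar U$. Exchanging the two solutions completes the proof.
\end{proof}

\end{document}
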